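\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand\RRR{\mathbb R}
\newcommand\BB{\mathcal B}
\newcommand\FF{\mathcal F}
\newcommand\ZZ{\mathcal Z}
\newcommand\lh{\operatorname{lh}}
\newcommand\supt{\operatorname{supt}}
\newcommand\val{\operatorname{val}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\cat{{}^{\frown}}
\newcommand\iv{^{-1}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Ordered Spaces, Tight Maps, and G\^ateaux Differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show in ZFC that the class of \emph{G\^ateaux differentiability spaces}
(GDS) is not closed under passing to closed subspaces, and is not closed
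under products of two factors. The first result comes from a positive
theorem: $C(K)$ is a GDS whenever $K$ is a compact ordered space in which
every uncountable closed set contains a $G_\delta$ point of $K$.
Also, $C(K)$ is a GDS whenever $K$ has a finite-to-one map onto a compact
metric space. Finally, it is consistent, relative to a measurable cardinal,
that the product of a weak Asplund space and a Hilbert space is not weak
Asplund.
\end{abstract}

\section{Introduction}
\label{sec-intro}
Banach spaces are real, compact spaces are Hausdorff, and $C(K)$ carries the
supremum norm. We write LOTS for a linear order with its order topology.
Mazur proved that a continuous convex function on a separable Banach space is
G\^ateaux differentiable on a residual set. This fails in some non-separable
spaces, which led Larman and Phelps \cite{LP} to study two classes:

\begin{definition}
A Banach space $X$ is a \emph{G\^ateaux differentiability space (GDS)} iff
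every continuous convex function on an open convex subset of $X$ is G\^ateaux
differentiable on a dense subset of its domain. $X$ is \emph{weak Asplund}
iff the same holds with ``residual'' in place of ``dense''.
\end{definition}

For $R \subseteq (0,1)$, let $I_R$ be the compact LOTS obtained from $[0,1]$
by replacing each point of $R$ with two adjacent points. Thus $I_{(0,1)}$ is
the double arrow space. The following results are due, in order, to Larman
and Phelps \cite{LP}, Cheng and Fabian \cite{CF}, and Moors and Somasundaram
\cite{MS}:

\begin{theorem}
\label{thm-known}
\
\begin{itemize}
\item[1.] A quotient of a GDS is a GDS.
\item[2.] The product of a GDS and a separable Banach space is a GDS.
\item[3.] For some $R$, the space $C(I_R)$ is a GDS but is not weak Asplund.
\end{itemize}
\end{theorem}

This leaves two basic permanence problems. Must a closed subspace of a GDS be
a GDS? Must the product of two GDSes be one? Such problems have accompanied
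both classes since \cite{LP}; see \cite{PH,FA,CF} for background. We know of
no earlier solution to either one. We shall answer both in the negative, with
no extra axioms:

\begin{theorem}
\label{thm-sub}
Order $K = 2^{\omega_1+1}$ and $L = 2^{\omega_1}$ lexicographically. Then
$C(K)$ is a GDS, and it contains an isometric copy of $C(L)$, whose norm is
nowhere G\^ateaux differentiable.
\end{theorem}

\begin{theorem}
\label{thm-prod}
There are GDSes $X_0,X_1$ such that $X_0 \times X_1$ is not a GDS.
\end{theorem}

The work in Theorem \ref{thm-sub} is to show that $C(K)$ is a GDS. The usual
sufficient conditions, such as having a smooth norm or a weak$^*$ fragmentable
dual, pass to subspaces, so they cannot apply. In Section \ref{sec-lots} we
prove:

\begin{theorem}
\label{thm-lots}
Let $K$ be a compact LOTS in which every uncountable closed set contains a
$G_\delta$ point of $K$. Then $C(K)$ is a GDS.
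\end{theorem}

This covers all first countable compact LOTSes. A shorter argument, in Section
\ref{sec-tight}, gives:

\begin{theorem}
\label{thm-finite}
If the compact space $K$ has a continuous finite-to-one map onto a metric
space, then $C(K)$ is a GDS.
\end{theorem}

The set $R$ of Theorem \ref{thm-known}(3) was built by transfinite recursion.
By Theorem \ref{thm-finite}, $C((I_R)^n)$ is a GDS for \emph{every} $R$ and
every finite $n$. For the double arrow space, \v Coban and Kenderov \cite{CK}
showed that the supremum norm is G\^ateaux differentiable on a set which is
dense but not residual. So this classical space already separates the two
classes.

Our starting point is the method which Kunen \cite{KU} used for the complex
Stone--Weierstrass property. He studies $K$ through finer and finer maps onto
metric compacta, and counts the values which a continuous function can take on
their fibers. For his \emph{tight} maps, each function is constant on all but
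countably many fibers. We apply this to the subgradients of a convex function
on $C(K)$. These are measures, and two measures with the same image under a
tight map can differ only on fibers of positive mass.

To control those fibers, we would like to perturb by the characteristic
function of a point, which is usually not in $C(K)$. Section \ref{sec-baire}
shows that perturbations of the first Baire class may nevertheless be used,
provided that one asks only for a dense set of points of differentiability.
This is the main new tool. Section \ref{sec-slices} contains the elementary
facts which it needs.

Section \ref{sec-prod} proves Theorem \ref{thm-prod}. It also treats products
of weak Asplund spaces, where we obtain only a consistency result, based on an
example of Kalenda \cite{KA}:

\begin{theorem}
\label{thm-wa}
If a measurable cardinal is consistent, then it is consistent that
$X \times \ell_2(\Gamma)$ fails to be weak Asplund for some weak Asplund space
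$X$ and some set $\Gamma$.
\end{theorem}

\section{Slices}
\label{sec-slices}
Near any point of its domain, a continuous convex function agrees with a
Lipschitz convex function defined on all of $X$. So, to prove that $X$ is a
GDS, it is enough to consider convex $1$--Lipschitz $\varphi : X \to \RRR$.
Fix such a $\varphi$. For $\mu \in X^*$, let
\[
\varphi^*(\mu) = \sup\{\mu(x) - \varphi(x) : x \in X\},
\qquad D = \{\mu : \varphi^*(\mu) < \infty\}.
\]
Then $\varphi^*$ is weak$^*$ lower semicontinuous and bounded below, and $D$
lies in the unit ball. We write $\mu(u)$ for the pairing even when
$u \in X^{**}$.

\begin{definition}
For $u \in X^{**}$ and $\mu \in D$, let
\[
\hat u(\mu) = \mu(u) - \varphi^*(\mu), \qquad
\varphi(u) = \sup_{\mu \in D} \hat u(\mu), \qquad
d_u(\mu) = \varphi(u) - \hat u(\mu).
\]
The \emph{slices} of $u$ are the sets
$S(u,\delta) = \{\mu \in D : d_u(\mu) < \delta\}$, for $\delta > 0$.
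We say that $u$ \emph{forces} a set $P \subseteq X^*$ iff some slice of $u$ is
contained in $P$. It forces a statement about $\nu$ iff it forces the set of
all $\nu$ satisfying that statement.
\end{definition}

This extends the original $\varphi$, and $u \mapsto \hat u$ preserves affine
combinations. For $x \in X$, the subdifferential $\partial\varphi(x)$ is the
non-empty set $\{\mu : d_x(\mu) = 0\}$, and $\varphi$ is G\^ateaux
differentiable at $x$ iff this set is a singleton (see \cite{PH}). Clearly
\begin{equation}
\label{eq-lip}
|d_u(\mu) - d_v(\mu)| \le 2\|u - v\| .
\end{equation}
Hence the set of $u$ which force a given $P$ is open in norm. If $u$ forces
finitely many sets, then it forces their intersection. If $x \in X$ forces
$P$, then $\partial\varphi(x) \subseteq P$.

The next lemma is a version of the usual slicing argument.

\begin{lemma}
\label{lemma-norming}
Let $\BB$ be a linear subspace of $X^{**}$, let $F \subseteq \BB$ be bounded
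and non-empty, and let $q(\nu) = \sup_{v \in F}\nu(v)$. Fix $\eta > 0$. Then
for all $u$ in a dense open subset of $\BB$, there are $v \in F$ and
$s \in \RRR$ such that $u$ forces
\[
s < \nu(v) \le q(\nu) < s + \eta .
\]
\end{lemma}
\begin{proof}
Only density needs proof. Let $\eps = \eta/4$, and let
$q[u] = \inf_{\delta} \sup q(S(u,\delta))$. Given a non-empty open
$U \subseteq \BB$, let $m = \sup_{u \in U} q[u]$. Choose $u \in U$ with
$q[u] > m - \eps$, and $t > 0$ with $u + tF \subseteq U$. Then choose
$\mu \in S(u,t\eps)$ and $v \in F$ with $\mu(v) > m - \eps$. For
$\nu \in S(u + tv, t\eps)$,
\[
\hat u(\nu) + t\nu(v) > \hat u(\mu) + t\mu(v) - t\eps
> \hat u(\nu) + t\mu(v) - 2t\eps ,
\]
so $\nu(v) > m - 3\eps$. Since $q[u+tv] \le m$, the point $u + tv$ also forces
$q(\nu) < m + \eps$. Take $s = m - 3\eps$.
\end{proof}

We also need the following relative of Simons' inequality \cite{SI}.

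\begin{lemma}
\label{lemma-convex}
For $j \le n$, assume that $z_j \in X^{**}$ is the weak$^*$ limit of a
sequence $\langle z_{j,k} : k \in \omega\rangle$ from $X$. Fix $\gamma > 0$
and $N \in \omega$. Then there are $\lambda_k \ge 0$ for $k \ge N$, with sum
$1$ and only finitely many non-zero, such that
$\varphi(\sum_k \lambda_k z_{j,k}) < \varphi(z_j) + \gamma$ for all $j \le n$.
\end{lemma}
\begin{proof}
Let $\eps = \gamma/(n+1)$, and choose $\mu_j \in S(z_j,\eps)$. Increasing $N$,
assume that $\hat z_{j,k}(\mu_j) > \varphi(z_j) - \eps$ for all $j \le n$ and
$k \ge N$. Let $C \subseteq X^{n+1}$ be the convex hull of the tuples
$(z_{0,k},\ldots,z_{n,k})$ for $k \ge N$. Every $y \in C$ satisfies
$\varphi(y_j) > \varphi(z_j) - \eps$ for each $j$. So it is enough to find
$y \in C$ at which $\Phi(y) := \sum_j \varphi(y_j)$ is less than
$c := \sum_j \varphi(z_j) + \eps$.

If there is none, separate $C \times \{c\}$ from the open convex set
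$\{(y,r) : r > \Phi(y)\}$. This yields a continuous affine function
$\ell(y) = \sum_j \nu_j(y_j) - e$ with $\ell \le \Phi$ everywhere and
$\ell \ge c$ on $C$. The first inequality gives
$e \ge \sum_j \varphi^*(\nu_j)$. Thus $\sum_j \hat z_{j,k}(\nu_j) \ge c$ for
all $k \ge N$. Letting $k \to \infty$, we get $\sum_j \varphi(z_j) \ge c$,
which is false.
\end{proof}

\section{Perturbations of the First Baire Class}
\label{sec-baire}

\begin{definition}
A linear space $\BB$ with $X \subseteq \BB \subseteq X^{**}$ is
\emph{admissible} iff each $u \in \BB$ is the weak$^*$ limit of a sequence of
elements of $X$ of norm at most $\|u\|$.
\end{definition}

When $X = C(K)$, the bounded Baire one functions (pointwise limits of
sequences from $C(K)$) act on measures by integration. They form an admissible
space, by truncation and dominated convergence, and this space is complete in
the supremum norm.

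\begin{definition}
The game $\mathcal G(\varphi,\BB)$ has $\omega$ rounds. In round $n$, Player I
chooses a non-empty norm open $U_n \subseteq \BB$. Then Player II chooses a
point $u_n \in U_n$ and a set $P_n \subseteq X^*$ which is forced by $u_n$.
The \emph{outcome} is $P = \bigcap_n P_n$.
\end{definition}

This resembles the fragmentability game of Kenderov and Moors \cite{KM}, but
the $U_n$ are not required to decrease. Player I will use that freedom to move
back towards $X$ after each round. The successive corrections are in the
spirit of Bishop's construction of peak functions \cite{BI}.

\begin{theorem}
\label{thm-game}
Let $\BB$ be admissible, and let $O \subseteq X$ be open and non-empty. Then
Player I has a strategy in $\mathcal G(\varphi,\BB)$ such that every resulting
outcome contains $\partial\varphi(x)$ for some $x \in O$.
\end{theorem}
\begin{proof}
Once $u_j$ and $P_j$ have been played, Player I fixes $a_j < \varphi(u_j)$
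such that
\[
\{\nu \in D : \hat u_j(\nu) \ge a_j\} \subseteq P_j ,
\]
and lets $Q_j = \{\nu \in D : \hat u_j(\nu) > a_j\}$. Note that $u_j$ forces
$Q_j$. He will also choose $x_n \in X$ and $r_n > 0$, and his moves will be
\[
U_n = \{u \in \BB : \|u - x_n\| < r_n \text{ and $u$ forces $Q_j$ for all }
j < n\}.
\]
These sets are open; we must arrange that they are non-empty. To begin, choose
$x_0, r_0$ so that $O$ contains the closed ball of radius $2r_0$ about $x_0$.

Suppose that $u = u_n$ and $P_n$ have been played. Applying admissibility to
$u - x_n$, fix $g_{n,k} \in X$ with $\|g_{n,k} - x_n\| < r_n$ and
$g_{n,k} \to u_n$ weak$^*$ as $k \to \infty$. Fix $\delta > 0$ with
$S(u,\delta) \subseteq \bigcap_{j \le n} Q_j$. We claim that for some
$t \in (0,1]$,
\begin{equation}
\label{eq-tilt}
\varphi((1+t)u - t u_j) \le (1+t)\varphi(u) - t a_j \qquad (j \le n).
\end{equation}
Indeed, on $S(u,\delta)$, the function $(1+t)\hat u - t\hat u_j$ is bounded by
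the right side of (\ref{eq-tilt}). On the rest of $D$, it is at most
$\varphi(u) - \delta + t\|u - u_j\|$, which is below the right side when $t$
is small. Now, in this order, let
\[
\eps = \frac{t}{n+1}, \qquad r_{n+1} = \min(r_n/2, \eps), \qquad
b = \frac{r_{n+1}}{2r_n}, \qquad \gamma = \min(\eps, b\delta/3).
\]
Fix $\mu \in S(u,\gamma)$, and then $N \ge n$ such that
$\hat g_{n,k}(\mu) > \varphi(u) - \gamma$ for all $k \ge N$. Apply Lemma
\ref{lemma-convex} with $z_{j,k} = (1+t)g_{n,k} - t g_{j,k}$. Let
$h_j = \sum_k \lambda_k g_{j,k}$ and $h = h_n$. Then
\begin{equation}
\label{eq-approx}
\varphi((1+t)h - t h_j) < \varphi((1+t)u - t u_j) + \gamma \qquad (j \le n).
\end{equation}
The case $j = n$ and the choice of $N$ give
\begin{equation}
\label{eq-h}
\varphi(u) - \gamma < \hat h(\mu) \le \varphi(h) < \varphi(u) + \gamma .
\end{equation}
Let $x_{n+1} = h$. Then $\|x_{n+1} - x_n\| < r_n$.

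We show that $w := (1-b)h + bu$ lies in $U_{n+1}$. First,
$\|w - h\| < 2br_n = r_{n+1}$. Next,
$\varphi(w) \ge \hat w(\mu) > \varphi(u) - \gamma$. So, by (\ref{eq-h}), every
$\nu \in S(w,\gamma)$ satisfies
\[
\varphi(u) - 2\gamma < (1-b)\hat h(\nu) + b\,\hat u(\nu)
\le \varphi(u) + \gamma - b\, d_u(\nu).
\]
Hence $d_u(\nu) < 3\gamma/b \le \delta$. Thus $w$ forces $Q_0,\ldots,Q_n$, and
the strategy is defined.

After all the rounds, the $x_n$ converge to some $x \in X$, and
$\|x - x_n\| \le 2r_n$. In particular, $x \in O$. Fix
$\nu \in \partial\varphi(x)$ and $j \in \omega$, and consider any round
$n \ge j$, with the notation above. By (\ref{eq-lip}),
$d_h(\nu) \le 4r_{n+1} \le 4\eps$, so $\hat h(\nu) > \varphi(u) - 5\eps$ by
(\ref{eq-h}). By (\ref{eq-tilt}) and (\ref{eq-approx}),
\[
(1+t)\hat h(\nu) - t\,\hat h_j(\nu) < (1+t)\varphi(u) - t a_j + \eps .
\]
Therefore $\hat h_j(\nu) > a_j - 11\eps/t = a_j - 11/(n+1)$. But the $h_j$ of
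round $n$ is a convex combination of the $g_{j,k}$ with $k \ge n$, so
$\hat h_j(\nu) \to \hat u_j(\nu)$ as $n \to \infty$. Thus
$\hat u_j(\nu) \ge a_j$, and $\nu \in P_j$.
\end{proof}

\begin{corollary}
\label{cor-game}
Let $\BB$ be admissible. Assume that for each convex $1$--Lipschitz $\varphi$,
Player II has a strategy in $\mathcal G(\varphi,\BB)$ which ensures that the
outcome has at most one element. Then $X$ is a GDS.
\end{corollary}

We shall describe strategies for Player II by listing \emph{tasks}. A task is
to play a set $P_n$ of a specified kind. It is \emph{feasible} iff the $u$
which force a set of that kind are dense in $\BB$. Player II can perform any
one feasible task in any round. So, by the usual bookkeeping, she can perform
countably many feasible tasks, even if each round adds countably many new ones
to her list.

\section{Tight Maps and Metric Preimages}
\label{sec-tight}
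In this section and the next, $X = C(K)$, so that $X^*$ consists of the signed
Radon measures on $K$. We write $\supt(f)$ for the closed support of $f$, and
$1_Z$ for the characteristic function of $Z$.

\begin{definition}
Let $\pi$ map $K$ continuously onto a metric space $Y$. For $f \in C(K)$, let
$N_\pi(f)$ be the set of $y \in Y$ such that $f$ is not constant on
$\pi\iv\{y\}$. The map $\pi$ is \emph{tight} iff each $N_\pi(f)$ is countable.
\end{definition}

This is one of the equivalent forms of tightness in \cite{KU}, \S3. Each
$N_\pi(f)$ is an $F_\sigma$, since the oscillation of $f$ on $\pi\iv\{y\}$ is
upper semicontinuous in $y$. The next lemma is essentially in \cite{KU, KU2}.

\begin{lemma}
\label{lemma-tight}
If $K$ is a compact LOTS and the fibers of $\pi$ are intervals, then $\pi$ is
tight.
\end{lemma}
\begin{proof}
If not, then for some $f$ and $\eps > 0$, there is a strictly monotone
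sequence of fibers containing points $a_n,b_n$ with
$|f(a_n) - f(b_n)| > \eps$. But the $a_n$ and the $b_n$ converge to the same
point.
\end{proof}

\begin{lemma}
\label{lemma-determine}
Let $f \in C(K)$. Assume that $\nu_0,\nu_1 \in C(K)^*$ have the same image
under $\pi$ and the same restriction to $\pi\iv(N_\pi(f))$. Then
$\nu_0(f) = \nu_1(f)$.
\end{lemma}
\begin{proof}
The function $g(y) = \max f(\pi\iv\{y\})$ is bounded and upper semicontinuous.
The two measures give the same integral to $g \circ \pi$ by the first
assumption, and to $f - g \circ \pi$ by the second.
\end{proof}

Applying Lemma \ref{lemma-norming}, first with $F = \{f\}$, and then with
$F = \{f \in C(K) : \|f\| \le 1,\ \supt(f) \subseteq W\}$, we get:

\begin{lemma}
\label{lemma-tasks}
For each $\eta > 0$, the following tasks are feasible. In fact, each can be
performed at all points of a dense open subset of $\BB$.
\begin{itemize}
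\item[A.] Given $f \in C(K)$: force $\nu(f)$ to lie in some fixed interval of
length $\eta$.
\item[B.] Given an open $W \subseteq K$: force $|\nu|(W) < \nu(f) + \eta$, for
some fixed $f \in C(K)$ with $\|f\| \le 1$ and $\supt(f) \subseteq W$.
\end{itemize}
\end{lemma}

Our two strategies share a \emph{common part}. During the game, Player II
builds a countable set $\FF \subseteq C(K)$ which contains the rational
constants and is closed under sums and products. She performs task A for each
$f \in \FF$ and each rational $\eta > 0$. At the end, let
$\pi_\FF : K \to \RRR^\FF$ be the evaluation map, viewed as a map onto its
range. The members of the outcome $P$ agree on $\FF$. So, by the
Stone--Weierstrass Theorem, they all have the same image under $\pi_\FF$.

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Let $\sigma$ be a continuous finite-to-one map of $K$ onto the metric space
$Y$, and let $\BB$ be the space of all bounded Baire one functions on $K$. For
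countable $\mathcal E \subseteq C(K)$ and $y \in Y$, let $n_{\mathcal E}(y)$
be the number of values which $\pi_{\mathcal E}$ takes on $\sigma\iv\{y\}$.
For $k \ge 1$, let $\ZZ_k$ be the family of closed $Z \subseteq Y$ such that
$n_{\mathcal E} \ge k$ on $Z$ for some finite $\mathcal E$. This family is
closed under finite unions.

For countable $\mathcal E$, the set $\{n_{\mathcal E} \ge k\}$ is a countable
union of members of $\ZZ_k$. Indeed, for finite
$\mathcal E' \subseteq \mathcal E$ and $m \ge 1$, the set of $y$ with $k$
preimages whose $\pi_{\mathcal E'}$--values are pairwise at least $1/m$ apart
is closed.

Let $q_k(\nu) = \sup\{|\nu|(\sigma\iv(Z)) : Z \in \ZZ_k\}$. This is the
supremum of $\nu(v)$ over the functions $v = f \cdot 1_{\sigma\iv(Z)}$, where
$f \in C(K)$, $\|f\| \le 1$, and $Z \in \ZZ_k$. These functions are in $\BB$,
since $\sigma\iv(Z)$ is a closed $G_\delta$. By Lemma \ref{lemma-norming}, it
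is feasible to force
\[
q_k(\nu) < |\nu|(\sigma\iv(Z_{k,m})) + 1/m
\]
for some fixed $Z_{k,m} \in \ZZ_k$. Besides the common part, Player II does
this for all $k,m \ge 1$, and puts into $\FF$ a finite set witnessing
$Z_{k,m} \in \ZZ_k$. She also puts in $g \circ \sigma$ for all $g$ in a
countable dense subset of $C(Y)$.

Fix $\nu \in P$, and call a Borel set $Z \subseteq Y$ \emph{null} iff
$|\nu|(\sigma\iv(Z)) = 0$. If $Z \in \ZZ_k$, then $Z \cup Z_{k,m} \in \ZZ_k$,
so $|\nu|(\sigma\iv(Z \setminus Z_{k,m})) < 1/m$. Hence
$Z \setminus \{n_\FF \ge k\}$ is null. So, for each $f \in C(K)$, the set
\[
Y_f = \bigcup_k \big( \{n_{\FF \cup \{f\}} \ge k\} \setminus
\{n_\FF \ge k\} \big)
\]
is null. If $y \notin Y_f$, then $\pi_\FF$ and $\pi_{\FF \cup \{f\}}$ take the
same finite number of values on $\sigma\iv\{y\}$, so $f$ is constant on each
fiber of $\pi_\FF$ lying over $y$. Thus every $\nu \in P$ vanishes on
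$\pi_\FF\iv(N_{\pi_\FF}(f))$. By Lemma \ref{lemma-determine}, $|P| \le 1$, and
Corollary \ref{cor-game} applies.
\end{proof}

\section{Ordered Spaces}
\label{sec-lots}
Here $K$ satisfies the hypotheses of Theorem \ref{thm-lots}, and $G$ is the
set of its $G_\delta$ points. Let $\BB$ be the uniformly closed linear span of
$C(K)$ and the functions $1_{\{p\}}$ for $p \in G$. It consists of Baire one
functions, so it is an admissible Banach space. For subsets of $C(K)^*$, a bar
denotes weak$^*$ closure.

The function $\hat u$ need not be upper semicontinuous. For most $u$, there is
a substitute:

\begin{lemma}
\label{lemma-closure}
For all $u$ in a residual subset of $\BB$, each slice of $u$ contains the
weak$^*$ closure of some slice of $u$.
\end{lemma}
\begin{proof}
For $\eta > 0$, let $O_\eta$ be the set of $u \in \BB$ such that for some
$g \in C(K)$ and $\delta > 0$,
\[
\sup\{|\nu(u - g)| : \nu \in \overline{S(u,\delta)}\} < \eta .
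\]
This set is open by (\ref{eq-lip}). To see that it is dense, consider
$u_0 = f + \sum_{p \in E} a_p 1_{\{p\}}$, where $f \in C(K)$ and
$E \subseteq G$ is finite. Fix $\gamma > 0$ with
$\gamma\sum_p |a_p| < \eta/2$. By Lemma \ref{lemma-tasks}, there are points
$u$ arbitrarily near $u_0$ which force
\begin{equation}
\label{eq-closed}
|\nu|(K \setminus \{p\}) \le \nu(f_p) + \gamma \qquad (p \in E),
\end{equation}
for some $f_p \in C(K)$ with $\|f_p\| \le 1$ and $f_p(p) = 0$. The left side
is weak$^*$ lower semicontinuous in $\nu$, so (\ref{eq-closed}) holds on the
closure of a slice of $u$. It implies that
\[
\big|\nu(1 - |f_p|) - \nu\{p\}\big| \le
\int_{K \setminus \{p\}} (1 - |f_p|)\, d|\nu| \le \gamma .
\]
So, if $\|u - u_0\| < \eta/2$, then $g = f + \sum_p a_p(1 - |f_p|)$ shows that
$u \in O_\eta$.

Now let $u \in \bigcap_m O_{1/m}$. Given $\eta > 0$, choose $g$ and
$\delta \le \eta$ as above. The set
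$\{\nu \in D : \hat g(\nu) \ge \varphi(u) - 2\eta\}$ is weak$^*$ closed in
$C(K)^*$ and contains $S(u,\delta)$. Hence
$\overline{S(u,\delta)} \subseteq S(u,3\eta)$.
\end{proof}

\begin{definition}
For $S \subseteq C(K)^*$ and $\eps > 0$, let $H_\eps(S)$ be the set of
$p \in K$ such that for every open $V \ni p$, there is a $\nu \in S$ with
$|\nu|(V) > \eps$.
\end{definition}

Note that $H_\eps(S)$ is closed. The hypothesis about $G_\delta$ points is
used only in the next lemma.

\begin{lemma}
\label{lemma-heavy}
For each $\eps > 0$, it is feasible to force a set $S$ such that $H_\eps(S)$
is countable.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma-norming} to the set of all finite sums
$\sum_{p \in E} \pm 1_{\{p\}}$ with $E \subseteq G$, so that
$q(\nu) = \sum_{p \in G}|\nu\{p\}|$. Also apply task B with $W = K$, and Lemma
\ref{lemma-closure}. By the Baire Category Theorem, for densely many $u$ there
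are a slice $S$ of $u$, a finite $E \subseteq G$, and an $f \in C(K)$ with
$\|f\| \le 1$, such that:
\begin{itemize}
\item[1.] $|\mu\{p\}| < \eps/2$ for all $\mu \in \overline S$ and
$p \in G \setminus E$.
\item[2.] $\|\nu\| \le \nu(f) + \eps/2$ for all $\nu \in S$.
\end{itemize}
Let $p \in H_\eps(S)$. For each open $V \ni p$, choose $\nu_V \in S$ with
$|\nu_V|(V) > \eps$. Along a subnet, $\nu_V \to \mu$ and $|\nu_V| \to \lambda$
in the weak$^*$ topology. Then $\mu \in \overline S$ and $\lambda \ge |\mu|$.
Also $\lambda(g) \ge \eps$ for every continuous $g \ge 0$ which is $1$ near
$p$, so $\lambda\{p\} \ge \eps$. By (2),
\[
\lambda(K) \le \mu(f) + \eps/2 \le |\mu|(K) + \eps/2 .
\]
Thus the positive measure $\lambda - |\mu|$ has mass at most $\eps/2$, and
$|\mu\{p\}| \ge \eps/2$. By (1), $p \notin G \setminus E$.

So $H_\eps(S) \setminus E$ is disjoint from $G$. Since $E$ is a $G_\delta$,
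this set is a countable union of closed sets, and each of them is countable by
our hypothesis on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lots}]
Besides the common part, Player II does the following.
\begin{itemize}
\item[1.] For each $m \ge 1$, she forces a set $S_m$ such that
$H_m := H_{1/m}(S_m)$ is countable.
\item[2.] She performs task B, for all rational $\eta > 0$, with
$W = K \setminus H_m$, and also with $W = K \setminus \{p\}$ for each
$p \in H_m$. She puts the resulting functions into $\FF$.
\item[3.] For each $m$ and each $f \in \FF$ with
$\supt(f) \cap H_m = \emptyset$, she puts into $\FF$ finitely many functions
$g$ such that the sets $\{g \ne 0\}$ cover $\supt(f)$, and
$|\nu|\{g \ne 0\} \le 1/m$ for all $\nu \in S_m$.
\item[4.] For each $f \in \FF$, she puts into $\FF$ countably many
non-decreasing continuous functions such that $f$ is a uniform limit of
polynomials in them.
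\end{itemize}
Step (3) is possible by compactness and the definition of $H_m$. Step (4) is
possible because the non-decreasing continuous functions separate the points
of a compact LOTS.

Let $\pi = \pi_\FF$. By (4), the fibers of $\pi$ are intervals, so $\pi$ is
tight. Fix $\nu_0,\nu_1 \in P$ and a fiber $\Phi$ of $\pi$. By Lemma
\ref{lemma-determine} and Corollary \ref{cor-game}, it is enough to show that
$\nu_0$ and $\nu_1$ have the same restriction to $\Phi$. We use the fact that
for each $W$ in (2),
\begin{equation}
\label{eq-W}
|\nu_i|(W) = \sup\{\nu_i(f) : f \in \FF,\ \|f\| \le 1,\
\supt(f) \subseteq W\}.
\end{equation}

Suppose first that $\Phi$ contains a point $p$ of some $H_m$. Every
$f \in \FF$ which vanishes at $p$ vanishes on $\Phi$. So (\ref{eq-W}), with
$W = K \setminus \{p\}$, gives $|\nu_i|(\Phi \setminus \{p\}) = 0$. Since
$\nu_0(\Phi) = \nu_1(\Phi)$, the two restrictions are equal.

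Now suppose that $\Phi$ misses every $H_m$. We show that $|\nu_i|(\Phi) = 0$.
If not, fix $m$ with $|\nu_i|(\Phi) > 1/m$. By (\ref{eq-W}), with
$W = K \setminus H_m$, some $f \in \FF$ supported in $W$ does not vanish on
$\Phi$. Then one of the functions $g$ from (3) is non-zero at a point of
$\Phi$, and hence on all of $\Phi$. Since $\nu_i \in S_m$, this gives
$|\nu_i|(\Phi) \le 1/m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sub}]
Both orders are complete, so $K$ and $L$ are compact. View $K$ as
$L \times \{0,1\}$, ordered lexicographically. The projection onto $L$ is
continuous, so $C(L)$ embeds isometrically into $C(K)$.

Every infinite closed subset of $K$ contains a strictly monotone sequence
$\langle p_n : n \in \omega\rangle$ and its limit $p$. Say the sequence
increases; the other case is symmetric. Then $p$ has no immediate predecessor,
so $p = (t,0)$ for some $t$, and $\{p\}$ is the intersection of the open
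intervals $(p_n, (t,1))$. By Theorem \ref{thm-lots}, $C(K)$ is a GDS.

On the other hand, no $t \in L$ is a $G_\delta$ point. Say $t(\alpha) = 1$ for
uncountably many $\alpha$; again the other case is symmetric. Given $a_n < t$
for $n \in \omega$, choose such an $\alpha$ above the first place where $a_n$
and $t$ differ, for every $n$. Changing $t(\alpha)$ to $0$ gives a point below
$t$ and above every $a_n$. So every $G_\delta$ set containing $t$ contains
another point.

Thus, for each non-zero $f \in C(L)$, the $G_\delta$ set $\{|f| = \|f\|\}$ has
at least two points, and $f$ has two distinct norming functionals. So the norm
is nowhere G\^ateaux differentiable.
\end{proof}

\section{Products}
\label{sec-prod}
For Theorem \ref{thm-prod}, we use a variant of Kurepa's tree of well-ordered
sets of rationals. Spaces normed by the chains of a tree were used by Argyros
and Mercourakis \cite{AM} as counter-examples in differentiability; see also
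Haydon \cite{HA}. The use of two disjoint stationary sets to spoil a product
comes from Fleissner and Kunen \cite{FK}.

\begin{definition}
$T$ is the set of all sequences
$\tau = \langle \tau_\alpha : \alpha < \lh(\tau)\rangle$ from $(0,1]$ such
that $\lh(\tau) < \omega_1$ and $c(\tau) := \sum_\alpha \tau_\alpha^2 \le 1$.
It is ordered by extension. For $x : T \to \RRR$, let
\[
\|x\| = \sup_{\tau \in T} \sum_{\alpha \le \lh(\tau)} |x(\tau\res\alpha)| .
\]
Let $e_\tau = 1_{\{\tau\}}$. For $\Sigma \subseteq \omega_1$, let
$T_\Sigma = \{\tau : \lh(\tau) \in \Sigma\}$, and let $X_\Sigma$ be the closed
span of $\{e_\tau : \tau \in T_\Sigma\}$ in the space of functions of finite
norm.
\end{definition}

The function $c$ is strictly increasing on $T$. So every chain is countable,
and its union is in $T$. The norm depends monotonically on $|x|$, so
$X_{\omega_1}$ is isomorphic to
$X_\Sigma \times X_{\omega_1 \setminus \Sigma}$.

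\begin{lemma}
\label{lemma-bad}
$X_{\omega_1}$ is not a GDS.
\end{lemma}
\begin{proof}
Let $\psi(x) = \sup_{\tau \in T}\Psi(x,\tau)$, where
\[
\Psi(x,\tau) = \sum_{\alpha < \lh(\tau)} (1 + \tau_\alpha)\,|x(\tau\res\alpha)|
\; + \; |x(\tau)| \; - \; c(\tau).
\]
Then $\psi$ is convex, non-negative, and $2$--Lipschitz.

We first show that the supremum is attained. Let $Q$ be the set of all
$m : T \to \{0\} \cup [1,2]$ such that:
\begin{itemize}
\item[1.] The set $\{m \ne 0\}$ is a chain.
\item[2.] If $m(\tau) \ne 0$ and $\alpha < \lh(\tau)$, then
$m(\tau\res\alpha) = 1 + \tau_\alpha$.
\item[3.] $\kappa(m) := \sum_{\rho} \max(m(\rho) - 1, 0)^2 \le 1$.
\end{itemize}
Then $Q$ is compact in the product topology, and $\kappa$ is lower
semicontinuous. For fixed $x$, the sum $\sum_\rho m(\rho)|x(\rho)|$ is
continuous on $Q$. This is clear when $x$ has finite support, and replacing
$x$ by $x'$ changes the sum by at most $2\|x - x'\|$. So
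$\Theta(m) = \sum_\rho m(\rho)|x(\rho)| - \kappa(m)$ attains its maximum on
$Q$.

Each $\Psi(x,\tau)$ is a value of $\Theta$. Conversely, each $\Theta(m)$ is at
most some $\Psi(x,\tau)$. To see this, let $\rho$ be the union of the chain
$\{m \ne 0\}$. Take $\tau = \rho$ if $m(\rho) \le 1$, and take
$\tau = \rho\cat s$ if $m(\rho) = 1 + s > 1$. In both cases
$c(\tau) = \kappa(m)$, and the coefficients in $\Psi(x,\tau)$ dominate $m$.

Now let $\|x\| < 1/2$, and fix $\tau$ with $\psi(x) = \Psi(x,\tau)$. Then
$0 \le 2\|x\| - c(\tau)$, so $c(\tau) < 1$. Thus $\tau\cat s \in T$ for all
small $s > 0$, and
\[
\psi(x) \ge \Psi(x,\tau\cat s) \ge \psi(x) + s\,|x(\tau)| - s^2 .
\]
It follows that $x(\tau) = 0$. Hence
$\psi(x + te_\tau) \ge \Psi(x + te_\tau,\tau) = \psi(x) + |t|$ for all real
$t$. So $\psi$ is G\^ateaux differentiable at no point of this ball.
\end{proof}

\begin{lemma}
\label{lemma-good}
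If $\omega_1 \setminus \Sigma$ is stationary, then $X_\Sigma$ is a GDS.
\end{lemma}
\begin{proof}
Let $X = X_\Sigma$. Fix a convex $1$--Lipschitz $\varphi$ on $X$ and a
non-empty open $O \subseteq X$. For a large regular $\theta$, choose a
countable elementary submodel $M \prec H(\theta)$ containing
$T,\Sigma,X,\varphi,O$, such that $\beta := M \cap \omega_1 \notin \Sigma$.

List as $(F_n,\eta_n)$ the pairs such that $F_n \in M$ is a non-empty bounded
subset of $X$ and $\eta_n$ is a positive rational. Apply Lemma
\ref{lemma-norming} inside $M$, with $\BB = X$. We get open balls $O_n \in M$
and witnesses $v_n \in F_n \cap M$ and $s_n$, such that every point of $O_n$
forces the conclusion of that lemma for $F_n,\eta_n,v_n,s_n$. We may arrange
that $\overline{O_{n+1}} \subseteq O_n \subseteq O$ and that the radii tend to
$0$. Let $x \in \bigcap_n O_n$.

Taking $F_n = \{e_\tau\}$, we see that all members of $\partial\varphi(x)$
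agree on $e_\tau$ for $\tau \in T_\Sigma \cap M$. So it is enough to show that
if $\nu \in \partial\varphi(x)$, $\tau \in T_\Sigma$, and
$\nu(e_\tau) \ne 0$, then $\tau \in M$. We claim:
\begin{itemize}
\item[$(*)$] If $A \in M$ and $\tau \in A \subseteq T_\Sigma$, then $\tau$ is
comparable with some member of $A \cap M$.
\end{itemize}
Choose $n$ so that $\eta_n < |\nu(e_\tau)|$ and $F_n$ is the set of vectors of
norm at most $1$ whose support is a finite subset of $A$. The support of $v_n$
is contained in $A \cap M$. If $\tau$ were incomparable with all its members,
then both $v_n \pm e_\tau$ would be in $F_n$. This contradicts
$\sup \nu(F_n) < \nu(v_n) + \eta_n$, and proves $(*)$.

Now $\lh(\tau) \ne \beta$, since $\beta \notin \Sigma$. Suppose that
$\lh(\tau) > \beta$. Choose a rational $r$ with
$c(\tau\res\beta) < r < c(\tau)$. By $(*)$, $\tau$ is comparable with some
$\rho \in M$ with $c(\rho) > r$. But $\lh(\rho) < \beta$, so $\rho$ is an
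initial segment of $\tau\res\beta$, and $c(\rho) < r$, a contradiction. Thus
$\lh(\tau) < \beta$. Then the level of $T$ containing $\tau$ is in $M$, and
applying $(*)$ to this level gives $\tau \in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prod}]
Partition $\omega_1$ into two stationary sets, and apply Lemmas
\ref{lemma-bad} and \ref{lemma-good}.
\end{proof}

We turn to weak Asplund spaces. An \emph{usco} is an upper semicontinuous
set-valued map with non-empty compact values. $X^*$ is in \emph{Stegall's
class} iff every minimal usco $F$ from a Baire space into $(X^*,w^*)$ is
single-valued on a residual set. We use this standard property of minimal
uscos (see \cite{FA}):
\begin{itemize}
\item[(\dag)] If $U,W$ are open and $F(U) \cap W \ne \emptyset$, then
$F(V) \subseteq W$ for some non-empty open $V \subseteq U$.
\end{itemize}

\begin{lemma}
\label{lemma-stegall}
If $X \times \ell_2(\Gamma)$ is weak Asplund for every set $\Gamma$, then
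$X^*$ is in Stegall's class.
\end{lemma}
\begin{proof}
Let $F$ be a minimal usco on the Baire space $\Omega$. The set of $z$ for
which $F(z)$ meets the ball of radius $n$ is closed, and by (\dag), $F$ maps
its interior into that ball. The union of these interiors is dense. So we may
assume that $F(\Omega)$ lies in the unit ball.

Let $\Gamma$ be the set of non-empty finite $\supseteq$--decreasing sequences
of non-empty open subsets of $\Omega$, with repetitions allowed. Let $V(s)$ be
the last term of $s$. By a \emph{pair} we mean $(\mu,s)$ with $s \in \Gamma$
and $\mu \in F(V(s))$. For $w = (x,y) \in X \times \ell_2(\Gamma)$, let
\[
\val(w;\mu,s) = \mu(x) + \sum_{k=1}^{\lh(s)} 2^{-k}|y(s\res k)| ,
\]
and let $\psi(w)$ be the supremum of these values over all pairs. All these
functions are convex and $1$--Lipschitz for the norm $\|x\| + \|y\|$. Fix
dense open sets $O_n$ such that $\psi$ is G\^ateaux differentiable on
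$\bigcap_n O_n$. Say that $w$ \emph{selects} $s$ iff for some $\delta > 0$,
every pair $(\mu,s')$ with value above $\psi(w) - \delta$ has $s'$ extending
$s$. This is an open condition on $w$.

Consider the Banach--Mazur game
$U_0 \supseteq V_0 \supseteq U_1 \supseteq \cdots$ on $\Omega$. By \cite{OX},
it is enough to give the second player a strategy which makes $F$
single-valued on $\bigcap_n V_n$. After $U_n$ is played, she will have an
$s_n \in \Gamma$ with $V(s_n) = U_n$, and a non-empty open $W_n$ of diameter
at most $2^{-n}$, all of whose points select $s_n$. She will also have
$\overline{W_n} \subseteq O_n \cap W_{n-1}$, where $W_{-1}$ is the whole
space. She can start with $s_0 = \langle U_0 \rangle$, because
$(0,1_{\{s_0\}})$ selects $s_0$.

At stage $n$, choose $w_n = (x,y) \in W_n$ with $y$ finitely supported. Let
$N$ exceed the lengths of $s_n$ and of all members of the support of $y$.
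Choose $r \in (0,2^{-n})$ so that $W_n$ contains the closed $r$--ball about
$w_n$, and let $\eps = r2^{-N-1}$. There is a pair $(\mu,s)$, with $s$
extending $s_n$, whose value at $w_n$ exceeds $\psi(w_n) - \eps$. We may
assume that $\lh(s) \le N$; otherwise keep only the first $N-1$ terms and the
last term, which does not change the value. By (\dag), she can play
$V_n \subseteq V(s)$ so that
\begin{equation}
\label{eq-val}
\val(w_n;\mu',s) > \psi(w_n) - \eps \quad\text{for all } \mu' \in F(V_n).
\end{equation}
Given $U_{n+1} \subseteq V_n$, let $s_{n+1} = s\cat U_{n+1}$. Obtain
$w' \in W_n$ from $w_n$ by increasing $|y(s_{n+1})|$ by $r$. Then
$\psi(w') > \psi(w_n)$ by (\ref{eq-val}), while the pairs which do not extend
$s_{n+1}$ keep their old values. So $w'$ selects $s_{n+1}$, and $W_{n+1}$ can
be chosen.

The $w_n$ converge to some $w \in \bigcap_n O_n$. Let $z \in \bigcap_n V_n$,
$\mu \in F(z)$, and $h \in X$. By (\ref{eq-val}),
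$\psi(w_n + (h,0)) \ge \psi(w_n) + \mu(h) - 2^{-n}$. Passing to the limit, we
see that $\mu$ is the restriction to $X$ of the derivative of $\psi$ at $w$.
So $F(z)$ is a singleton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wa}]
Kalenda \cite{KA} proved, from assumptions equiconsistent with a measurable
cardinal, that there is a weak Asplund space whose dual is not in Stegall's
class. Apply Lemma \ref{lemma-stegall} to this space.
\end{proof}

\section{Remarks and Questions}
\label{sec-rem}
The space $L$ of Theorem \ref{thm-sub} shows that Theorem \ref{thm-lots} needs
some hypothesis about $G_\delta$ points. More generally, if $C(K)$ is a GDS
and $H \subseteq K$ is closed and non-empty, then $f \mapsto \max f(H)$ is
differentiable somewhere, so $H$ has a point which is a $G_\delta$
\emph{relative to} $H$. The proof of Lemma \ref{lemma-heavy} needs more,
because $1_{\{p\}}$ must be of the first Baire class on all of $K$.

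\begin{question}
For exactly which compact LOTSes $K$ is $C(K)$ a GDS?
\end{question}

The proof of Theorem \ref{thm-finite} counts values on fibers, so it does not
cover all the metric preimages considered in \cite{KU}.

\begin{question}
Is $C(K)$ a GDS whenever $K$ maps continuously onto a metric space with all
fibers scattered?
\end{question}

The point $x$ of Theorem \ref{thm-game} is constructed, and is not obtained by
a category argument in $X$. This cannot be avoided, as the double arrow space
shows. So that theorem gives no information about weak Asplund spaces, and we
leave open:

\begin{question}
Is every closed subspace of a weak Asplund space weak Asplund? Can one prove
in ZFC that some product of two weak Asplund spaces is not weak Asplund?
\end{question}

\end{document}
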